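\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\iprod}[1]{\langle #1 \rangle}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{A Short Proof that Circulant Binary Embeddings Preserve Angles}
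\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circulant Binary Embedding (CBE) turns a vector in $\real^d$ into $k$ bits by flipping its coordinates at random, multiplying by a Gaussian circulant matrix, and keeping $k$ signs. Yu, Bhaskara, Kumar, Gong and Chang proved that, with probability $1-\delta$, the normalized Hamming distance of two codes is within $4\log(k/\delta)/\sqrt{k}$ of the normalized angle, provided the two vectors are sufficiently well spread. We give a self-contained proof of this theorem in about a page. It combines Jensen's inequality in the Fourier domain with one differentiation along the heat flow.

The argument never uses the assumption that the vectors are well spread, so the theorem holds for all pairs of vectors and all code lengths up to $d$. We also give a short proof of the accompanying variance bound. It shows that the variance is always at most nine times that of an unstructured Gaussian projection, which confirms a conjecture of Dirksen and Stollenwerk.
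\end{abstract}

\noindent\textbf{Keywords:} Binary Embedding, Circulant Matrix, Concentration, Heat Flow

\section{Introduction}\label{sec:intro}
A random hyperplane through the origin separates two vectors at angle $\theta$ with probability $\theta/\pi$ \cite{GW95}. Recording the side on which a vector falls for $k$ independent hyperplanes therefore gives a $k$-bit code from which angles can be estimated to accuracy $\mathcal{O}(1/\sqrt{k})$ \cite{Cha02}. In dimension $d$, such a code takes $\mathcal{O}(dk)$ operations to compute.

Circulant Binary Embedding \cite{YKGC14,YBK15} lowers the cost to $\mathcal{O}(d\log d)$ by deriving all the hyperplanes from cyclic shifts of one Gaussian vector. Each bit keeps the right distribution, but the bits become dependent. The main theorem of Yu et al.\ \cite{YBK15} says that the angle estimate is concentrated nevertheless.

For a given pair of inputs, each pair of bits is determined by the projection of the Gaussian vector onto a plane. Yu et al.\ show that these $k$ planes are nearly orthogonal, replace them by exactly orthogonal ones, and count the bits that the replacement can change. Both the length of their proof and its hypothesis come from this approximation. We show that no approximation is needed.

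\subsection{Our results}
We measure the dependence among the planes by a single number $p\in[1,k]$, their \emph{overlap}. Let $H$ be the normalized Hamming distance and $\bD$ the matrix of random signs. The whole proof is the pair of inequalities
\begin{equation}\label{eq:plan}
\E\Big[e^{\pm\sqrt{k}\,(H-\theta/\pi)}\;\Big|\;\bD\Big]\le e^{p/8},
\qquad\qquad
\E\, e^{p/8}\le 2k,
\end{equation}
followed by Markov's inequality. The first comes from a classical heat flow computation, which we carry out in full. The second comes from Parseval's identity and Jensen's inequality. Hoeffding's lemma is the only concentration result that we quote.

This gives the theorem of \cite{YBK15} with its constant and without its hypothesis on the vectors (Theorem~\ref{thm:tail}). The same planes give a short proof of a stronger form of their variance bound (Theorem~\ref{thm:var}). The two proofs are independent, and the main theorem needs only Sections~\ref{sec:cbe} and~\ref{subsec:tail} and Appendices~\ref{app:overlap} and~\ref{app:heat}. Table~\ref{table:bounds} compares the bounds.

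\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
\hline
Analysis & Variance of $H$ & Error at confidence $1-\delta$\\ \hline
Independent rows & $\nu$ & $\sqrt{\log(2/\delta)/(2k)}$\\ \hline
CBE \cite{YBK15} & $\nu+32\rho$ & $4\log(k/\delta)/\sqrt{k}$, if $\rho\le\frac{\theta^2}{16k\log(k/\delta)}$\\ \hline
CBE, random rows \cite{DS18} & $\mathcal{O}(1/k+1/\sqrt d)$ & --\\ \hline
CBE, this paper & $\nu+\min\{8\nu,6\rho\}$ & $\log(4k/\delta)/\sqrt{k}$\\ \hline
\end{tabular}
\caption{Bounds for a fixed pair of vectors. Here $\nu=\frac1k\frac\theta\pi(1-\frac\theta\pi)$, and $\rho$ bounds the coordinates of the normalized vectors in absolute value.}
\label{table:bounds}
\end{table}

\section{Background and related work}\label{sec:related}
We first recall the results to be reproved. The estimator $H$ is defined formally in Section~\ref{sec:cbe}, and logarithms are natural.

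\begin{theorem}[{\cite[Theorems 3 and 4]{YBK15}}]\label{thm:old}
Let $\bx,\by\in\real^d$ be unit vectors at angle $\theta$ with $\norm{\bx}_\infty,\norm{\by}_\infty\le\rho$.
\begin{enumerate}
\item[(a)] For $k\le d$, we have $\var[H]\le\frac1k\frac{\theta}{\pi}\left(1-\frac{\theta}{\pi}\right)+32\rho$.
\item[(b)] Let $2\le k<d$ and $0<\delta<1$.\footnote{The case $k=1$ is not excluded in \cite{YBK15}. There $H$ is a single Bernoulli variable. If $\delta\le1/2$, the event in (b) is empty. If $1/2<\delta\le e^{-1/8}$, it implies $|H-\E H|>1/2$, which has probability less than $1/2$. So (b) holds in both ranges. For $e^{-1/8}<\delta<1$ it fails at $\theta=\pi/2$, where $|H-\E H|=1/2$ always.} If $\rho\le\frac{\theta^2}{16k\log(k/\delta)}$, then
\[
\Pr\left[\Big|H-\frac{\theta}{\pi}\Big|>\frac{4\log(k/\delta)}{\sqrt k}\right]<\delta .
\]
\end{enumerate}
\end{theorem}

The original proof of (b) bounds the inner products of shifted vectors by a martingale argument and a union bound. It then bounds a smallest singular value, runs a block Gram--Schmidt process, and controls the resulting errors by a small ball estimate and three tail bounds. Since $\rho\ge1/\sqrt d$, the hypothesis confines $k$ to $\mathcal{O}(\sqrt d)$. Longer codes are left as an open question in \cite[Section 6.1]{YBK15}.

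\paragraph{Circulant embeddings.}
Oymak \cite{Oym16} refined the orthogonalization argument for a variant of CBE and obtained $\mathcal{O}(\epsilon^{-3}\log N)$ bits for $N$ well spread points. We follow him in using an orthonormal basis for the plane of the two inputs. Kim, Kim and Choi \cite{KKC18} obtained $\mathcal{O}(\epsilon^{-2}\log N)$ bits, also under assumptions on the data. For arbitrary vectors and randomly selected rows, Dirksen and Stollenwerk \cite{DS18} bounded the variance by $\mathcal{O}(1/k+1/\sqrt d)$, and conjectured that the second term can be dropped. For linear circulant embeddings, Vyb\'iral \cite{Vyb11} controlled the matrix of shifts of a randomly signed vector by its largest Fourier coefficient. Our Lemma~\ref{lem:overlap} starts from the same diagonalization.

\paragraph{Functions of dependent Gaussians.}
The two Gaussian lemmas in this paper are known, and we include their short proofs. Lemma~\ref{lem:cov} is a version of Gebelein's inequality for even functions; see \cite{Geb41} and \cite[Lemma 1]{Arc94}. Lemma~\ref{lem:heat} is the Gaussian form of the geometric Brascamp--Lieb inequality, stated by Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP15}. Its proof by heat flow goes back to \cite{CLL04,BC04,BCCT08}.

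The closest work in technique is that of Mahabadi, Silwal and Wagner \cite{MSW26} on fast random Fourier features. They flatten the input by a randomized Hadamard transform, and then use the Brascamp--Lieb inequality in place of independence to bound a moment generating function. We use the inequality in the same way. However, bounding the largest of all $d$ transform coefficients, as in \cite{Vyb11,MSW26}, introduces a factor depending on $\log d$, which Theorem~\ref{thm:old}(b) does not permit. The Jensen step in Lemma~\ref{lem:overlap} avoids this factor, and also removes the need for an exceptional event.

Another elementary approach to signs of correlated Gaussians is the covariance splitting argument of Barber and Kolar, extended by Zou and Vershynin \cite{ZV26}. Its bound depends on a condition number, so it would still require a smallest singular value estimate. No such estimate is possible once $2k>d$.

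\section{Circulant Binary Embedding}\label{sec:cbe}

\subsection{The Framework}
Coordinates are indexed by the integers modulo $d$, and $1\le k\le d$. Let $\br\sim\calN(0,1)^d$, and let $\mathcal{C}_{\br}$ be the matrix with entries $r_{i-j}$. Let $\bD=\mathrm{diag}(\sigma_0,\dots,\sigma_{d-1})$ consist of independent uniform signs, independent of $\br$. The code of $\bx$ and the angle estimator are
\[
\Phi(\bx)=\big(\sign(\mathcal{C}_{\br}\bD\bx)_i\big)_{i=0}^{k-1},
\qquad
H=H(\bx,\by)=\frac{1}{2k}\norm{\Phi(\bx)-\Phi(\by)}_1 .
\]
We write $\theta=\angle(\bx,\by)$ and $\mu=\theta/\pi$. Codes are invariant under positive scaling, so we take $\bx,\by$ to be unit vectors. If $\theta\in\{0,\pi\}$, then $H=\mu$ almost surely and all our claims are trivial. Otherwise $\bu=\bx$ and $\bv=(\by-\bx\cos\theta)/\sin\theta$ form an orthonormal basis of $\mathrm{span}\{\bx,\by\}$.

\subsection{One Plane for Each Bit}
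Let $\bS$ be the cyclic shift, $(\bS\bz)_j=z_{j+1}$, and define the standard Gaussian vector $\bg$ by $g_j=r_{-j}$. Then $(\mathcal{C}_{\br}\bz)_i=\iprod{\bg,\bS^i\bz}$, so almost surely
\[
H=\frac1k\sum_{i=0}^{k-1}F_i(\bg),
\qquad
F_i(\bg)=\mathbf{1}\big\{\iprod{\bg,\bS^i\bD\bx}\iprod{\bg,\bS^i\bD\by}<0\big\}.
\]
Fix $\bD$. The function $F_i$ is even, is continuous off two hyperplanes, and depends only on the projection of $\bg$ onto the plane
\[
V_i=\mathrm{span}\{\bS^i\bD\bu,\ \bS^i\bD\bv\}.
\]
This projection has a uniformly random direction. Since $\bS^i\bD$ is orthogonal, $F_i=1$ on two opposite sectors of angle $\theta$. Hence $F_i$ is a Bernoulli variable with mean $\mu$ \emph{for every} $\bD$.

\section{Randomized CBE -- A Short Analysis}\label{sec:rand}
Our first theorem strengthens Theorem~\ref{thm:old}(a).

\begin{theorem}\label{thm:var}
Let $1\le k\le d$, and let $\bx,\by\in\real^d$ be unit vectors with $\norm{\bx}_\infty,\norm{\by}_\infty\le\rho$. Then
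\[
\var[H]\le\frac{\mu(1-\mu)}{k}+\min\left\{\frac{8\mu(1-\mu)}{k},\ 6\rho\right\}.
\]
\end{theorem}

\paragraph{Remark.}
The proof applies to any $k$ distinct rows of $\mathcal{C}_{\br}$. As the mean of $H$ does not depend on the rows, it also applies when they are selected at random, independently of $\br$ and $\bD$. Thus $\var[H]\le 9/(4k)$ in that model, as conjectured (up to the constant) in \cite{DS18}.

\medskip
The second theorem is the main result.

\begin{theorem}\label{thm:tail}
For all $1\le k\le d$, all unit vectors $\bx,\by\in\real^d$ and all $t>0$,
\[
\Pr\left[\Big|H-\frac{\theta}{\pi}\Big|>\frac{t}{\sqrt k}\right]\le 4k\,e^{-t}.
\]
\end{theorem}

For $t=4\log(k/\delta)$, the right-hand side is $4\delta^4/k^3$, which is less than $\delta$ when $k\ge2$. This is Theorem~\ref{thm:old}(b), with no condition on $\rho$ or $\theta$. A guarantee for finite sets follows at once.

\begin{corollary}\label{cor:jl}
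Fix $N\ge2$ unit vectors in $\real^d$ and $\epsilon,\delta\in(0,1)$. If $\epsilon^{-2}\log^2(2kN^2/\delta)\le k\le d$, then with probability at least $1-\delta$, every pair $\bx,\by$ among them satisfies $|H(\bx,\by)-\angle(\bx,\by)/\pi|\le\epsilon$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:tail} with $t=\epsilon\sqrt k$, each of the fewer than $N^2/2$ pairs fails with probability at most $2\delta/N^2$.
\end{proof}

In the setting of \cite[Corollary 5]{YBK15}, whose proof takes failure probability $1/4$ and $k<N$, it suffices that $k\ge36\,\epsilon^{-2}\log^2N$. We now prove the two theorems in turn.

\subsection{The Variance Bound}\label{subsec:var}
Even functions have no linear part, so their correlation is of second order in the cosines between the two planes.

\begin{lemma}\label{lem:cov}
Let $\Pi,\Pi'$ be orthogonal projectors onto two planes in $\real^d$. Let $F,F'$ be bounded, measurable, even functions of $\Pi\bg$ and $\Pi'\bg$ respectively. Then
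\[
\cov(F,F')\le\Tr(\Pi\Pi')\sqrt{\var[F]\var[F']}.
\]
\end{lemma}
The proof is in Appendix~\ref{app:cov}.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $P=\bu\bu^T+\bv\bv^T$, so that $\Pi_i=\bS^i\bD P\bD\bS^{-i}$ is the projector onto $V_i$. Since $\E[H\mid\bD]=\mu$ is constant, $\var[H]$ is the mean of the conditional variance. Lemma~\ref{lem:cov} therefore gives
\begin{equation}\label{eq:var}
\var[H]\le\mu(1-\mu)\Big(\frac1k+\frac1{k^2}\sum_{i\ne j}\E\Tr(\Pi_i\Pi_j)\Big).
\end{equation}
For $m=j-i\not\equiv0 \pmod d$, we have
\[
\Tr(\Pi_i\Pi_j)=\sum_{a,b}\sigma_a\sigma_b\sigma_{a+m}\sigma_{b+m}\,P_{ab}P_{a+m,b+m}.
\]
A term has zero mean unless $a=b$, or both $b=a+m$ and $a=b+m$. In the second case it equals $P_{a,a+m}^2\le P_{aa}P_{a+m,a+m}$. Hence
\[
\E\Tr(\Pi_i\Pi_j)\le\tau_m:=2\sum_aP_{aa}P_{a+m,a+m}.
\]
As $\Tr P=2$, the sum of $\tau_m$ over all residues $m$ is $8$. So the sum in \eqref{eq:var} is at most $8k$, which proves the first bound.

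For the second, $P_{aa}=u_a^2+v_a^2\le|u_a|+|v_a|\le3\rho/\sin\theta$, so $\tau_m\le12\rho/\sin\theta$. Also $\mu(1-\mu)\le\min\{\mu,1-\mu\}\le\frac12\sin\theta$. Thus $\mu(1-\mu)\tau_m\le6\rho$, and \eqref{eq:var} finishes the proof.
\end{proof}

\subsection{The Tail Bound}\label{subsec:tail}
The following quantity takes the place of near-orthogonality.

\begin{definition}[Overlap]\label{def:overlap}
The overlap of nonzero subspaces $V_0,\dots,V_{k-1}$ of $\real^d$ is the smallest $p$ such that
\[
\Big\lVert\sum_i\bw_i\Big\rVert_2^2\le p\sum_i\norm{\bw_i}_2^2\qquad\text{for all }\bw_i\in V_i .
\]
\end{definition}

The overlap is $1$ for orthogonal subspaces and $k$ for identical ones. The proof has two steps, one for each source of randomness. First, the random signs make the overlap logarithmic in $k$.

\begin{lemma}\label{lem:overlap}
The overlap $p=p(\bD)$ of the planes $V_0,\dots,V_{k-1}$ of Section~\ref{sec:cbe} satisfies $\E\,e^{p/8}\le2k$.
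\end{lemma}
The proof is in Appendix~\ref{app:overlap}. Second, in an exponential moment, functions on $k$ subspaces of overlap $p$ behave no worse than $k/p$ independent variables, each repeated $p$ times.

\begin{lemma}\label{lem:heat}
Let $V_0,\dots,V_{k-1}$ have overlap $p$. Let each $f_i:\real^d\to\real$ be bounded and almost everywhere continuous, and depend only on the projection of its argument onto $V_i$. Then for $\bg\sim\calN(0,1)^d$,
\[
\E\exp\Big(\sum_if_i(\bg)\Big)\le\prod_i\Big(\E\,e^{pf_i(\bg)}\Big)^{1/p}.
\]
\end{lemma}
The proof is in Appendix~\ref{app:heat}. We also use Hoeffding's lemma \cite{Hoe63}: if $Z$ has mean zero and takes values in an interval of length $L$, then $\E\,e^Z\le e^{L^2/8}$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Fix $\bD$ and a choice of sign, and let $f_i=\pm(F_i-\mu)/\sqrt k$. Then $pf_i(\bg)$ has mean zero and lies in an interval of length $p/\sqrt k$. By Lemma~\ref{lem:heat} and Hoeffding's lemma,
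\[
\E\Big[e^{\pm\sqrt k(H-\mu)}\;\Big|\;\bD\Big]\le\Big(e^{p^2/(8k)}\Big)^{k/p}=e^{p/8}.
\]
Averaging over $\bD$ with Lemma~\ref{lem:overlap} and adding the bounds for the two signs gives $\E\,e^{\sqrt k|H-\mu|}\le4k$. The theorem follows by Markov's inequality.
\end{proof}

\section{Discussion}\label{sec:discussion}
\subsection{Why the Hypothesis Disappears}
To orthogonalize the planes with small error, one needs the Gram matrix of their bases to be close to the identity. This is the purpose of the condition on $\rho$ in Theorem~\ref{thm:old}(b). The overlap is the largest eigenvalue of that matrix, and we allow it to be of order $\log k$. The smallest eigenvalue plays no role, so the planes may even be linearly dependent. Since no vector is perturbed, we also never have to estimate how many projections lie near the discontinuity of the sign function.

\subsection{Limitations}
Corollary~\ref{cor:jl}, like its counterpart in \cite{YBK15}, uses on the order of $\log^2N$ bits. It does not imply the bounds of order $\log N$ obtained under further assumptions in \cite{Oym16,KKC18}. For linear circulant embeddings, a squared logarithm of the failure probability is unavoidable in general \cite{FL20}. We prove no such lower bound for CBE, and we do not know whether the factor $k$ in Theorem~\ref{thm:tail} is needed.

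\section{Conclusion}
The angle preservation theorem for randomized CBE reduces to the two inequalities in \eqref{eq:plan}, and each has a direct proof of a few lines. Together with the variance bound, this gives guarantees for arbitrary inputs and for codes as long as the input dimension, with no preprocessing.

\begin{thebibliography}{BCCT08}

\bibitem[Arc94]{Arc94}
M.~A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Annals of Probability}, 22(4), 1994.

\bibitem[BC04]{BC04}
F.~Barthe and D.~Cordero-Erausquin. Inverse Brascamp--Lieb inequalities along the heat equation. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics 1850, 2004.

\bibitem[BCCT08]{BCCT08}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao. The Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{Geometric and Functional Analysis}, 17(5), 2008.

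\bibitem[CDP15]{CDP15}
W.-K. Chen, N.~Dafnis, and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics}, 280, 2015. arXiv:1306.2410.

\bibitem[Cha02]{Cha02}
M.~Charikar. Similarity estimation techniques from rounding algorithms. In \emph{ACM Symposium on Theory of Computing}, 2002.

\bibitem[CLL04]{CLL04}
E.~A. Carlen, E.~H. Lieb, and M.~Loss. A sharp analog of Young's inequality on $S^N$ and related entropy inequalities. \emph{Journal of Geometric Analysis}, 14(3), 2004.

\bibitem[DS18]{DS18}
S.~Dirksen and A.~Stollenwerk. Fast binary embeddings with Gaussian circulant matrices: improved bounds. \emph{Discrete \& Computational Geometry}, 60, 2018. arXiv:1608.06498.

\bibitem[FL20]{FL20}
C.~B. Freksen and K.~G. Larsen. On using Toeplitz and circulant matrices for Johnson--Lindenstrauss transforms. \emph{Algorithmica}, 82, 2020. arXiv:1706.10110.

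\bibitem[Geb41]{Geb41}
H.~Gebelein. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Zeitschrift f\"ur Angewandte Mathematik und Mechanik}, 21, 1941.

\bibitem[GW95]{GW95}
M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{Journal of the ACM}, 42(6), 1995.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.

\bibitem[KKC18]{KKC18}
S.~Kim, J.~Kim, and S.~Choi. On the optimal bit complexity of circulant binary embedding. In \emph{AAAI Conference on Artificial Intelligence}, 2018.

\bibitem[MSW26]{MSW26}
S.~Mahabadi, S.~Silwal, and T.~Wagner. Random Fourier features in near-linear time. arXiv:2610.14751, 2026.

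\bibitem[Oym16]{Oym16}
S.~Oymak. Near-optimal sample complexity bounds for circulant binary embedding. arXiv:1603.03178, 2016.

\bibitem[Vyb11]{Vyb11}
J.~Vyb\'iral. A variant of the Johnson--Lindenstrauss lemma for circulant matrices. \emph{Journal of Functional Analysis}, 260(4), 2011.

\bibitem[YBK$^+$15]{YBK15}
F.~X. Yu, A.~Bhaskara, S.~Kumar, Y.~Gong, and S.-F. Chang. On binary embedding using circulant matrices. arXiv:1511.06480, 2015. Journal version in \emph{Journal of Machine Learning Research}, 18(150), 2018. Numbering follows the arXiv version.

\bibitem[YKGC14]{YKGC14}
F.~X. Yu, S.~Kumar, Y.~Gong, and S.-F. Chang. Circulant binary embedding. In \emph{International Conference on Machine Learning}, 2014.

\bibitem[ZV26]{ZV26}
G.~Zou and R.~Vershynin. On the subgaussianity of quantized linear maps: an AI-assisted note. arXiv:2605.27563, 2026.

\end{thebibliography}

\appendix
\section{Proofs of the Lemmas}

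\subsection{Proof of Lemma~\ref{lem:cov}}\label{app:cov}
By the singular value decomposition, the two planes have orthonormal bases whose matrix of mutual inner products is $\mathrm{diag}(s_1,s_2)$, with $0\le s_1,s_2\le1$. Then $\Tr(\Pi\Pi')=s_1^2+s_2^2$. Let $(\xi_1,\xi_2)$ and $(\xi_1',\xi_2')$ be the coordinates of $\Pi\bg$ and $\Pi'\bg$ in these bases. The pairs $(\xi_1,\xi_1')$ and $(\xi_2,\xi_2')$ are independent, and have correlations $s_1$ and $s_2$.

The normalized Hermite polynomials $h_m$ form an orthonormal basis for the standard Gaussian measure. For jointly Gaussian standard variables $\xi,\xi'$ of correlation $s$, they satisfy $\E[h_m(\xi)h_n(\xi')]=s^m\mathbf{1}\{m=n\}$. Expand $F=\sum a_{mn}h_m(\xi_1)h_n(\xi_2)$, and likewise $F'$ with coefficients $a'_{mn}$. By evenness, the coefficients with $m+n=1$ vanish. Hence
\[
\cov(F,F')=\sum_{m+n\ge2}s_1^ms_2^n\,a_{mn}a'_{mn}\le(s_1^2+s_2^2)\sum_{m+n\ge2}|a_{mn}a'_{mn}| ,
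\]
and the Cauchy--Schwarz inequality gives the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}
Let $\iota=\sqrt{-1}$ and $\omega=e^{2\pi\iota/d}$. Put $\bz=\bD(\bu+\iota\bv)$, with Fourier coefficients $\hat z_\ell=\sum_jz_j\omega^{j\ell}$.

Choose $\bw_i\in V_i$ with $\sum_i\norm{\bw_i}_2^2=1$ and $\norm{\sum_i\bw_i}_2^2=p$. Each $\bw_i$ is the real part of $c_i\bS^i\bz$ for a complex number $c_i$ with $|c_i|=\norm{\bw_i}_2$. By Parseval's identity,
\[
p\le\Big\lVert\sum_{i=0}^{k-1}c_i\bS^i\bz\Big\rVert_2^2=\sum_{\ell=0}^{d-1}q_\ell\,|\hat z_\ell|^2,
\qquad\text{where}\quad
q_\ell=\frac1d\Big|\sum_{i=0}^{k-1}c_i\omega^{-i\ell}\Big|^2 .
\]
The weights $q_\ell$ sum to $1$ by Parseval's identity, and each is at most $k/d$ by Cauchy--Schwarz. So Jensen's inequality gives
\[
e^{p/8}\le\sum_{\ell}q_\ell\,e^{|\hat z_\ell|^2/8}\le\frac kd\sum_{\ell=0}^{d-1}e^{|\hat z_\ell|^2/8}.
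\]
It remains to see that each term of the last sum has mean at most $2$. Identifying $\mathbb{C}$ with $\real^2$, we have $\hat z_\ell=\sum_j\sigma_j\alpha_j$, where the $\alpha_j=(u_j+\iota v_j)\omega^{j\ell}$ are deterministic and $\sum_j|\alpha_j|^2=2$. We linearize the square in the usual way with an independent $\gamma\sim\calN(0,1)^2$, and apply Hoeffding's lemma to each sign:
\[
\E\,e^{|\hat z_\ell|^2/8}
=\E_\gamma\prod_j\E_{\sigma_j}e^{\sigma_j\iprod{\gamma,\alpha_j}/2}
\le\E_\gamma\,e^{\sum_j\iprod{\gamma,\alpha_j}^2/8}
\le\E_\gamma\,e^{|\gamma|^2/4}=2 .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:heat}}\label{app:heat}
For $0\le s<1$ and $\bz\in\real^d$, define
\[
\phi_i(s,\bz)=\frac1p\log\E\,e^{pf_i(\bz+\sqrt{1-s}\,\bg)},
\qquad
G=\exp\Big(\sum_i\phi_i\Big).
\]
The function $e^{p\phi_i}$ is a Gaussian convolution of a function lying between two positive constants. So $\phi_i$ is bounded and smooth, and its derivatives are bounded while $s$ stays away from $1$. This justifies the differentiations below. Moreover $\nabla\phi_i\in V_i$, because $\phi_i$ depends on $\bz$ only through its projection onto $V_i$.

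Let $\calL=\partial_s+\frac12\Delta$. The chain rule reads $\calL e^{\phi}=e^{\phi}\big(\calL\phi+\frac12\norm{\nabla\phi}_2^2\big)$. Thus the heat equation $\calL e^{p\phi_i}=0$ says that $\calL\phi_i=-\frac p2\norm{\nabla\phi_i}_2^2$, and by Definition~\ref{def:overlap},
\[
\calL G=\frac G2\Big(\Big\lVert\sum_i\nabla\phi_i\Big\rVert_2^2-p\sum_i\norm{\nabla\phi_i}_2^2\Big)\le0 .
\]
Gaussian integration by parts now gives, for $0<s<1$,
\[
\frac{d}{ds}\,\E\,G(s,\sqrt s\,\bg)=\E\,(\calL G)(s,\sqrt s\,\bg)\le0 .
\]
Hence $\E\,G(s,\sqrt s\,\bg)\le G(0,\mathbf{0})=\prod_i\big(\E\,e^{pf_i(\bg)}\big)^{1/p}$. As $s\to1$, we have $\phi_i(s,\sqrt s\,\bz)\to f_i(\bz)$ at every continuity point $\bz$ of $f_i$. By bounded convergence, $\E\,G(s,\sqrt s\,\bg)$ tends to $\E\exp\big(\sum_if_i(\bg)\big)$, and the lemma follows. \qed

\end{document}
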